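# A short proof of Wang's theorem on the Tate–Hochschild cohomology of radical square zero algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the radical square zero algebra of a finite connected quiver that has no sources or sinks and is not a crown. Wang computed the groups $\mathrm{HH}^m(A,\Omega^p)$ and showed that they filter the Tate–Hochschild cohomology of $A$. We derive both facts from one cancellation lemma, whose proof is the identity $g=SLg=SRu=RSu$. We also determine which of the assertions extend to cochain degree zero.

## 1. Introduction

### Notation

Let $k$ be any field and $Q$ a finite quiver. Write $Q_n$ for the set of paths of length $n$. Paths are composed from right to left, so $a\gamma$ is a path when $s(a)=t(\gamma)$. A *crown* is a quiver consisting of a single oriented cycle. Put
$$E=kQ_0,\qquad r=kQ_1,\qquad A=kQ/\langle Q_2\rangle=E\oplus r.$$
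Tensor products are over $E$, so $r^{\otimes n}=kQ_n$. Let
$$V_{m,p}=\operatorname{Hom}_{E\text{-}E}(r^{\otimes m},r^{\otimes p}).$$
This is the space $k(Q_m/\!/Q_p)$ spanned by the pairs of parallel paths $(\gamma,\beta)\in Q_m\times Q_p$. Spaces with a negative index are zero. Define three maps $V_{m,p}\to V_{m+1,p+1}$ by
$$Lf=\mathrm{id}_r\otimes f,\qquad Rf=f\otimes\mathrm{id}_r,\qquad D=D_{m,p}=L-(-1)^{m+p}R.$$

Let $\Omega^p$ be the bimodule of noncommutative $p$-forms relative to $E$. It is the $p$-th syzygy of $A$ in the resolution recalled in Section 2, and $\Omega^0=A$. Put $H^{m,p}=\mathrm{HH}^m(A,\Omega^p)$, and let
$$\theta_{m,p}\colon H^{m,p}\to H^{m+1,p+1}$$
be the connecting homomorphism. Tate–Hochschild cohomology has the standard description [W2, §3.2]
$$\mathrm{HH}^i_{\rm sg}(A,A)=\varinjlim_p H^{i+p,p}.$$
Write $F^{m,p}$ for the image of $H^{m,p}$ in $\mathrm{HH}^{m-p}_{\rm sg}(A,A)$.

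**Theorem.** *Suppose that $Q$ is connected, has no sources or sinks, and is not a crown. Let $m,n,p,q\ge0$.*

1. *We have*
$$H^{m,p}\cong\begin{cases}V_{m,p+1}/\operatorname{Im}D_{m-1,p}& \text{if } m\ne p,\\[2pt] V_{m,m+1}/\operatorname{Im}D_{m-1,m}\ \oplus\ \operatorname{Ker}D_{m,m}& \text{if } m=p,\end{cases}$$
*and $\operatorname{Ker}D_{m,m}=k\cdot\mathrm{id}$.*

2. *The map $\theta_{m,p}$ is injective if $m\geq1$, and also if $m=p=0$.*

3. *The spaces $F^{*+p,p}$ form an increasing exhaustive filtration of $\mathrm{HH}^*_{\rm sg}(A,A)$. The map $H^{m,p}\to F^{m,p}$ is bijective if $m\ge1$ or $p=0$. In particular, the first term of the filtration is $\mathrm{HH}^*(A,A)$. The cup product satisfies*
$$F^{m,p}\smile F^{n,q}\subseteq F^{m+n,\,p+q}.$$
*The Gerstenhaber bracket satisfies*
$$[F^{m,p},F^{n,q}]\subseteq F^{m+n-1,\,p+q}$$
*whenever $m,n\ge1$, and more generally whenever*
$$(m\ge1\text{ or }q=0)\quad\text{and}\quad(n\ge1\text{ or }p=0).\tag{$*$}$$

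### Previous work

Cibils [C2] introduced the complex of parallel paths and computed $\mathrm{HH}^*(A,A)$, which is the case $p=0$ of (1). Sánchez-Flores [S] described the bracket in that case.

The theorem is due to Wang [W1, Theorem 3.16], who states (1) and (2) for $m,p\ge1$. His proof has three separate combinatorial parts.

- He finds $\operatorname{Ker}D_{m,m}$ using an equivalence relation on paths and an induction along unoriented walks.
- He shows that $\operatorname{Ker}D_{m,p}=0$ for $m\ne p$ by following coefficients around a cycle. The case $p\ge2m$ is written out and the others are left as analogous.
- He proves (2) using a long exact sequence, an auxiliary complex with four blocks computing $\mathrm{HH}^*(A,A\otimes r^{\otimes p}\otimes A)$, and another comparison of coefficients.

Chen, Li and Wang [CLW] later identified $\mathrm{HH}^*_{\rm sg}$ with the Hochschild cohomology of a graded Leavitt path algebra. Their main results concern the colimit rather than the individual maps $\theta_{m,p}$. I know of no proof of the theorem other than Wang's.

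### What is new

The Lemma in Section 3 replaces these three arguments. It gives (2) for $m\ge1$ immediately, and it reduces (1) to the equation $az=\pm za$ in the path algebra. The proof needs no auxiliary complex and no Leavitt path algebras. It also covers $p=0$. That case is needed for the first inclusion of the filtration and lies outside the range of Wang's assertion (2).

Wang displays (3) without restrictions on the indices, although he forms his colimit and his Lie algebra from positive cochain degrees. In positive cochain degrees our theorem has no exceptions. In degree zero the restrictions above are necessary: Section 5 gives a counterexample for **every** excluded choice of indices.

We quote only general foundations: the relative bar resolution, the colimit description above, and the construction of the Gerstenhaber structure. None of them involves the hypotheses on $Q$, and no lemma of [W1] is used.

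## 2. The cochain complex

This section derives the standard complex of [C2, W1]. It applies to any finite quiver.

The relative bar resolution [C1, Lemma 2.1] is the projective bimodule resolution of $A$ with terms $P_p=A\otimes r^{\otimes p}\otimes A$. Its augmentation $d_0$ is multiplication. Since $r^2=0$ in $A$, its differential is
$$d_p(a\otimes x_1\cdots x_p\otimes b)=ax_1\otimes x_2\cdots x_p\otimes b+(-1)^p\,a\otimes x_1\cdots x_{p-1}\otimes x_pb.$$
By definition, $\Omega^p=\operatorname{Im}d_p$.

Consider the $A$-$E$-bimodule map
$$j\colon A\otimes r^{\otimes p}=kQ_p\oplus kQ_{p+1}\longrightarrow\Omega^p,\qquad j(w)=d_p(w\otimes1).$$
For $p=0$ it is the identity. For $p\ge1$, the component of $j(w)$ in $A\otimes r^{\otimes p-1}\otimes r$ is $(-1)^pw$, so $j$ is injective. For $\beta\in Q_p$ and $a\in Q_1$, the relation $d_pd_{p+1}=0$ gives $j(\beta)a=(-1)^pj(\beta a)$. The image of $j$ is therefore a sub-bimodule. It contains the generators $j(\beta)$ of $\Omega^p$, so $j$ is bijective.

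Thus $\Omega^p=kQ_p\oplus kQ_{p+1}$. An arrow $a$ annihilates the second summand on both sides. It acts on the first by $a\cdot\beta=a\beta$ and $\beta\cdot a=(-1)^p\beta a$.

The groups $H^{*,p}$ are computed by the complex
$$C^{m,p}=\operatorname{Hom}_{E\text{-}E}(r^{\otimes m},A\otimes r^{\otimes p})=V_{m,p}\oplus V_{m,p+1},$$
$$(\delta\phi)(x_0\cdots x_m)=x_0\cdot\phi(x_1\cdots x_m)+(-1)^{m+1}\phi(x_0\cdots x_{m-1})\cdot x_m.$$
In components, $\delta(f,f')=(0,Df)$. Hence
$$H^{m,p}=\operatorname{Ker}D_{m,p}\ \oplus\ V_{m,p+1}/\operatorname{Im}D_{m-1,p}.\tag{2.1}$$

To compute the connecting map of $0\to\Omega^{p+1}\to P_p\to\Omega^p\to0$, lift a cocycle $\phi$ to the cochain $\gamma\mapsto\phi(\gamma)\otimes1$. The coboundary of this lift has component $(-1)^{m+1}\phi\otimes\mathrm{id}_r$ in $A\otimes r^{\otimes p}\otimes r$. So the connecting map is induced by $(-1)^{m+p}R$. As in [W1], we drop this sign, which affects no kernel or image. Then **$\theta$ acts as $R$ on both summands of (2.1).**

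## 3. Proof of (1) and (2)

From now on $Q$ satisfies the hypotheses of the theorem. For $f\in V_{m,p}$, write $f(\gamma,\beta)$ for the coefficient of $\beta$ in $f(\gamma)$. On pairs of parallel paths, with $a,b$ arrows, we have
$$(Lf)(a\gamma,b\beta)=\delta_{ab}\,f(\gamma,\beta),\qquad (Rf)(\gamma a,\beta b)=\delta_{ab}\,f(\gamma,\beta).\tag{3.1}$$
Clearly $LR=RL$, so $DR=RD$. Since $Q$ has no sources, every parallel pair $(\gamma,\beta)$ extends to a pair $(\gamma a,\beta a)$. Hence $R$ is injective.

Since $Q$ has no sinks, we can choose an arrow $c_v$ starting at each vertex $v$. Define $S\colon V_{m+1,p+1}\to V_{m,p}$ by
$$(Sf)(\gamma,\beta)=f(c_v\gamma,c_v\beta),\qquad v=t(\gamma)=t(\beta).$$
This imitates the familiar left inverse $x\mapsto s_1^*xs_1$ of the shift $x\mapsto\sum_i s_ixs_i^*$ on a Cuntz algebra. By (3.1),
$$SL=\mathrm{id},\qquad\text{and}\qquad SR=RS\ \text{ on }V_{m,p}\text{ for }m,p\ge1.$$
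For the second identity, both $SRf$ and $RSf$ take the value $\delta_{ab}f(c_v\gamma,c_v\beta)$ at $(\gamma a,\beta b)$.

**Lemma.** *Let $m,p\ge1$ and $f,g\in V_{m,p}$. If $Dg=Rf$, then $g=Rh$ and $f=Dh$ for some $h\in V_{m-1,p-1}$.*

*Proof.* The hypothesis says that $Lg=Ru$, where $u=f+(-1)^{m+p}g$. Therefore
$$g=SLg=SRu=RSu.$$
Put $h=Su$. Then $Rf=DRh=RDh$, and $R$ is injective, so $f=Dh$. ∎

**Proof of (1).** By (2.1), it suffices to compute $\operatorname{Ker}D_{m,p}$. The Lemma with $f=0$, together with $DR=RD$, gives
$$\operatorname{Ker}D_{m,p}=R(\operatorname{Ker}D_{m-1,p-1})\qquad(m,p\ge1).$$
Since $R(\mathrm{id})=\mathrm{id}$, we may assume that one index is zero. By (3.1), the transposition $(\gamma,\beta)\mapsto(\beta,\gamma)$ commutes with $D$, so we may assume that $m=0$.

Identify an element of $V_{0,p}$ with its value at $1$. This value is a sum $z=\sum_v z_v$, where $z_v$ is a linear combination of closed paths of length $p$ at $v$. The equation $Dz=0$ says that, in $kQ$,
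$$a\,z_{s(a)}=(-1)^p\,z_{t(a)}\,a\qquad\text{for every arrow }a.\tag{3.2}$$
If $p=0$, connectedness shows that the solutions are the scalar multiples of $1$.

Suppose that $p\ge1$ and $z\ne0$. By (3.2) and connectedness, every $z_v$ is nonzero. Also by (3.2), every path occurring in $z_{s(a)}$ has rightmost arrow $a$, and every path occurring in $z_{t(a)}$ has leftmost arrow $a$. So an arrow is determined by its source, and also by its target. Thus exactly one arrow starts and exactly one ends at each vertex. This makes $Q$ a crown, a contradiction. ∎

**Proof of (2).** The map $\theta_{m,p}$ is injective on the first summand of (2.1) because $R$ is. For the second summand, suppose that $Rf=Dg$ with $f,g\in V_{m,p+1}$. If $m\ge1$, the Lemma gives $f\in\operatorname{Im}D_{m-1,p}$, as required.

In the additional case $m=p=0$, both $g$ and $u=f-g$ are linear combinations of loops, and $ag=ua$ in $kQ$ for every arrow $a$. Suppose that a loop $b$ at $v$ occurs in $g$. For each arrow $a$ starting at $v$, the path $ab$ then occurs in $ua$. So $a=b$, and $b$ occurs in $u$. Symmetrically, $b$ is the only arrow ending at $v$. Then $Q$ is a single loop, which is excluded. Hence $g=0$, and so $f=0$. ∎

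## 4. Proof of (3)

The filtration is increasing and exhaustive by the definition of a colimit. If $m\ge1$ or $p=0$, all the maps $\theta_{m+i,p+i}$ with $i\geq0$ are injective by (2). So $H^{m,p}\to F^{m,p}$ is bijective.

As in [W1], the two inclusions follow by counting tensor factors in the definitions of the operations. The Gerstenhaber structure is constructed in [W2, §4 and Corollary 5.3]; see [W1, §3] and [CLW] for its form relative to $E$. It is induced by the following operations on $\varinjlim_R C^{*+p,p}$.

Let $f\in C^{m,p}$ and $g\in C^{n,q}$. Write $1^j$ for the identity on $j$ tensor factors, $\mu$ for the multiplication of $A$, and $\pi\colon A\to r$ for the projection. Put $\bar g=(\pi\otimes1^q)g$ and $\sigma=(-1)^{n-q-1}$. Then
$$f\smile g=(\mu\otimes1^{p+q})(\mathrm{id}_A\otimes f\otimes1^q)(g\otimes1^m),$$
$$[f,g]=f\bullet g-(-1)^{(m-p-1)(n-q-1)}\,g\bullet f,$$
where
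$$\begin{aligned}f\bullet g={}&\sum_{i=1}^m\sigma^{i-1}(f\otimes1^q)(1^{i-1}\otimes\bar g\otimes1^{m-i})\\&-\sum_{i=1}^p\sigma^{i-m-p-1}(1^i\otimes\bar g\otimes1^{p-i})(f\otimes1^{n-1}).\end{aligned}\tag{4.1}$$

The cup product formula always makes sense. Formula (4.1) makes sense if $n\ge1$. It also makes sense if $p=0$, since the second sum is then empty. So the formula for $[f,g]$ makes sense under $(*)$.

These formulas are compatible with $R$ wherever they make sense, including in degree zero. Indeed,
$$Rf\smile g=f\smile Rg=R(f\smile g)\qquad\text{and}\qquad f\bullet Rg=R(f\bullet g)$$
hold term by term. For $n\ge1$ we also have $Rf\bullet g=R(f\bullet g)$, because the two additional terms $\pm\sigma^m f\otimes\bar g$ cancel.

If $f$ and $g$ are cocycles, the product of their classes is therefore represented by $f\smile g\in C^{m+n,p+q}$. Under $(*)$, their bracket is represented by $[f,g]\in C^{m+n-1,p+q}$. These cochains are cocycles in the colimit. Since $R$ is an injective chain map, they are cocycles already in $C^{*,p+q}$. This proves both inclusions and completes the proof of the theorem. ∎

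## 5. The restrictions in degree zero are necessary

This section is not needed for the proof. It shows that the ranges of indices in the theorem cannot be enlarged.

**Proposition.**

(a) *For every $p\ge1$, there is a quiver satisfying the hypotheses of the theorem for which $\theta_{0,p}$ is not injective. For that quiver, $H^{0,p}\to F^{0,p}$ is not injective either.*

(b) *For the quiver with one vertex and three loops, $[F^{m,p},F^{n,q}]\not\subseteq F^{m+n-1,p+q}$ whenever $(*)$ fails.*

*Proof.* (a) Take the crown with $p+1$ vertices and double one arrow. Let $a$ be an arrow that was not doubled, and let $\beta$ be a path of length $p$ from $t(a)$ to $s(a)$. No other arrow starts at $s(a)$ or ends at $t(a)$. So the elements $\beta a,\ a\beta\in V_{0,p+1}$ satisfy $L(\beta a)=R(a\beta)$. Hence
$$R\big(a\beta+(-1)^p\beta a\big)=D(\beta a).$$
The two closed paths are based at different vertices. Thus $a\beta+(-1)^p\beta a$ is a nonzero element of $V_{0,p+1}\subseteq H^{0,p}$ killed by $\theta_{0,p}$.

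(b) Call the loops $x,y,z$, and regard paths as words. By antisymmetry we may assume that $n=0$ and $p\ge1$. Let $f\in V_{m,p+1}$ send $z^m$ to $y^{p+1}$ and all other words to zero. Let $g=x^{q+1}\in V_{0,q+1}$. These are cocycles in $C^{m,p}$ and $C^{0,q}$, and $Rg$ sends each arrow $c$ to $x^{q+1}c$. Put $w=yx^{q+1}y^p$.

First suppose that $m\ge1$. The bracket of the two classes is represented by $[f,Rg]\in V_{m,p+q+2}$. Evaluate it at $z^m$ using (4.1).

- The first sum in $f\bullet Rg$ gives zero.
- The second sum gives the terms $\pm y^ix^{q+1}y^{p+1-i}$ for $1\le i\le p$.
- Every word coming from $Rg\bullet f$ has leftmost letter $x$.

So $w$ occurs with coefficient $\pm1$.

If the bracket lay in $F^{m-1,p+q}$, injectivity of $H^{m,p+q+1}\to F^{m,p+q+1}$ would give
$$[f,Rg]\in\operatorname{Im}R+\operatorname{Im}D=\operatorname{Im}R+\operatorname{Im}L.$$
Such a map sends $z^m$ to a linear combination of words that begin or end with $z$. The word $w$ does neither, a contradiction.

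Now suppose that $m=0$. Formula (4.1) gives $[Rf,Rg]=Ru$, where $u\in V_{0,p+q+2}$ is a signed sum of the words $y^ix^{q+1}y^{p+1-i}$ for $1\le i\le p$ and the words $x^iy^{p+1}x^{q+1-i}$ for $1\le i\le q$. Again $w$ has coefficient $\pm1$, so $u\ne0$.

If the bracket vanished, (2) would give $Ru=Dh$ for some $h\in V_{0,p+q+2}$. Then $ch=(u\pm h)c$ for each of the three loops $c$. A word occurring in $h$ would have to end with each of these letters, so $h=0$. Hence $u=0$, a contradiction. The bracket is therefore nonzero, whereas $F^{-1,p+q}=0$. ∎
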